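\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}

\title{Complete Liouville integrability of binomial and diagonal Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We construct a complete set of commuting integrals of motion for periodic diagonal Hamiltonian systems of hydrodynamic type with any number of components. The integrals are taken over the separate excursions of the Riemann invariants above a level, and they are complete exactly when no Riemann invariant is constant on an interval. The usual hydrodynamic integrals are complete only when each Riemann invariant has a single maximum. For the binomial model, the known polynomial integrals miss infinitely many degrees of freedom. We supply the missing integrals in the whole strictly hyperbolic region, and we extend the result to several scalar fields.}

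\begin{document}
\maketitle
\flushbottom

\section{Introduction}

In recent years, polynomial sequences from combinatorics have been used to produce field theories with infinitely many conserved charges. The first example \cite{GM} has the Hamiltonian
\begin{equation}
 H=\int(\pi^2\phi'+\pi\phi'^2)\,dx\:,
 \label{motzkin}
\end{equation}
and its conserved densities are Motzkin polynomials. The second is the binomial model \cite{M},
\begin{equation}
 I_n=\int P^n dx\:,\qquad P=c\pi\phi'+a\pi+b\phi'\:,\qquad H=I_2\:.
 \label{binomial}
\end{equation}
It was shown in \cite{M} that $\{I_n,I_m\}=0$, and complete Liouville integrability was inferred from this. Later \cite{AM}, the two models were identified with dispersionless limits of the Levi and Kaup--Newell systems, and commuting charges were found for $H=\int\pi^2\phi'^3dx$ from a Pell equation. However, an infinite commuting family need not account for all the degrees of freedom, as was already cautioned in \cite{GM}.

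Where these models are strictly hyperbolic, they can be written in terms of Riemann invariants,
\begin{equation}
 \dot r^i=\lambda^i(r)\,(r^i)'\:,\qquad i=1,\dots,N\:,
 \label{diagonal}
\end{equation}
with $N=2$. Here the dot stands for $\partial_t$, the prime stands for $\partial_x$, and repeated indices are not summed. Tsarev \cite{T,T2} studied all systems (\ref{diagonal}) that are Hamiltonian for a Dubrovin--Novikov bracket \cite{DN,DN2}. He proved that they have a commuting family of \emph{hydrodynamic integrals} $\int f(r)\,dx$ depending on $N$ functions of one variable. He solved them by the generalized hodograph method and established a completeness property of this family.\footnote{A different notion of completeness, concerning series of explicit solutions of the linear equation for $f$, is studied in \cite{MP}.} The hodograph method regards $x$ as a function of the Riemann invariants, so it is adapted to monotone pieces of the data. A periodic field may have any number of oscillations.

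In this paper, we settle the question of completeness for arbitrary smooth periodic data with values in a box of Riemann invariants. We add to the hydrodynamic integrals the \emph{excursion integrals}
\begin{equation}
 I_{J,f}=\int_J f(r(x))\,dx\:,
\end{equation}
where the conserved density $f$ vanishes for $r^i\le\ell$, and the end points of the interval $J$ lie below the level $\ell$. These integrals measure each hump of $r^i$ separately.

Several ingredients are known. The linear equations for $f$ go back to Darboux \cite{D}. Densities that vanish on one side of a level are a standard tool for hyperbolic conservation laws \cite{S,PT}, and so is the use of characteristic labels as independent variables \cite{CF}. The identification of points in section \ref{sec:complete} is the usual coding of a tree by a function \cite{LG}. Invariants attached to components of level sets also occur for two-dimensional fluids \cite{IKM}.

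In short, our main result is that the enlarged family is in involution, and that it is complete if and only if no $r^i$ is constant on an interval. The hydrodynamic integrals alone are complete if and only if every $r^i$ rises and falls strictly, once per period. We claim no novelty for the ``if'' part of this second statement, which we regard as the periodic form of Tsarev's theorem. Its ``only if'' part shows that the enlargement is necessary. To our knowledge, a complete family for general periodic data has not been given before. We also linearize the flows on the common level sets. The binomial model and its relatives are treated in section \ref{sec:binomial}, and the remaining questions are collected in the conclusion.

\section{Diagonal integrable models}

We consider smooth fields $q(x)\in\R^N$ of period $1$, and a nondegenerate symmetric form $\langle\,,\rangle$ on $\R^N$ of any signature. The gradient of a functional is defined by $\delta F=\oint\langle\nabla F,\delta q\rangle dx$. The Poisson bracket and the equations of motion are
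\begin{equation}
 \{F,G\}=\omega(\nabla F,\nabla G)\:,\qquad \omega(Y,Z)=\oint\langle Y,Z'\rangle\,dx\:,\qquad \dot q=(\nabla H)'\:.
 \label{bracket}
\end{equation}
This is a Dubrovin--Novikov bracket in flat coordinates. For $q=(u,v)=(\pi,\phi')$ and $\langle q,q\rangle=2uv$, it is the canonical bracket. The components of $\oint q\,dx$ are Casimirs, and their gradients are the constant vectors.

Take a family of integrals of motion and a configuration $q(x)$. Let $\cS$ be the linear span of the constant vectors and of the gradients of the integrals at this configuration. Let $\cS^\perp$ be the space of smooth periodic $Y$ with $\omega(Z,Y)=0$ for all $Z\in\cS$. The two conditions of Liouville integrability \cite{A} take the following form:
\begin{itemize}
 \item \emph{Involution:} $\omega$ vanishes on $\cS$.
 \item \emph{Completeness:} $\omega$ vanishes on $\cS^\perp$.
\end{itemize}
On a finite-dimensional symplectic manifold, a commuting family satisfies the second condition exactly when the number of independent integrals equals the number of degrees of freedom. In a field theory it replaces this count. Notice that a subfamily of an incomplete family is incomplete.

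\subsection{Integrals of motion}

Let $q=q(r)$ be a smooth orthogonal coordinate system on a box $B=B_1\times\dots\times B_N$, where the $B_i$ are open intervals, possibly infinite. This means
\begin{equation}
 \partial_iq=L_ie_i\:,\qquad L_i\ne0\:,\qquad\langle e_i,e_j\rangle=\pm\delta_{ij}\:.
\end{equation}
The map $q(r)$ need only be locally invertible. A configuration is a smooth periodic function $r(x)$ with values in $B$. For distinct indices one has Darboux's relations \cite{D,T2}
\begin{equation}
 \partial_je_i=\beta_{ij}e_j\:,\qquad\beta_{ij}=\frac{\partial_iL_j}{L_i}\:,\qquad\partial_k\beta_{ij}=\beta_{ik}\beta_{kj}\:.
 \label{darboux}
\end{equation}

We call $Z:B\to\R^N$ a \emph{Combescure field} if $\partial_iZ$ is a multiple of $e_i$ for each $i$. For any two such fields, orthogonality gives
\begin{equation}
 d\,\langle Z,d\tilde Z\rangle=\sum_{i\ne j}\langle\partial_iZ,\partial_j\tilde Z\rangle\,dr^i\wedge dr^j=0\:.
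 \label{closed}
\end{equation}
Since $q$ is itself a Combescure field, $\langle Z,dq\rangle=df$ for a function $f$ on $B$, that is, $Z=\nabla f$. We call such an $f$ a \emph{diagonal density} and $\oint f\,dx$ a hydrodynamic integral. If we write $\partial_iZ=\lambda^i\partial_iq$, its Hamiltonian flow is (\ref{diagonal}). Each $r^i$ is transported along characteristics, so a smooth solution stays in $B$.

From now on $H=\oint h\,dx$, where $h$ is any diagonal density.\footnote{Every Hamiltonian system (\ref{diagonal}) with distinct speeds on a box has this form, because the flat metric of its bracket is diagonal in the Riemann invariants \cite{T,T2}. We do not assume that the speeds are distinct.}

By (\ref{darboux}), $Z$ is a Combescure field if and only if its components $\psi_i=\langle Z,e_i\rangle$ solve a system of the type
\begin{equation}
 \partial_j\psi_i=b_{ij}\psi_j\quad(j\ne i)\:,\qquad\text{where}\quad\partial_kb_{ij}=b_{ik}b_{kj}\quad(i,j,k\text{ distinct})\:,
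 \label{linear}
\end{equation}
in this case with $b_{ij}=\beta_{ij}$. We use two classical facts about any system (\ref{linear}) with smooth coefficients on a box. A proof is included in appendix \ref{app}.
\begin{itemize}
 \item \emph{Goursat problem.} Fix a point $p$, and for each $i$ prescribe a smooth $\psi_i$ on the $i$th axis through $p$. There is a unique smooth solution. On any compact sub-box containing $p$, it is bounded by a constant times the supremum of the data in that sub-box.
 \item \emph{Cauchy problem.} If the box is $\R^N$, there is a unique smooth solution with prescribed smooth values of all the $\psi_i$ on the diagonal.
\end{itemize}
In both cases the solution depends continuously on the data and the coefficients in the $C^\infty$ topology, and smoothly on parameters.

Choose an index $i$, a level $\ell\in B_i$, a line $\Lambda\subset B$ parallel to the $i$th axis, and a smooth function $g(r^i)$ that vanishes for $r^i\le\ell$. Solve the Goursat problem at the point of $\Lambda$ where $r^i=\ell$, with $\psi_i=g$ and the other data zero. This gives a Combescure field $Z_g=\nabla f$ such that
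\begin{equation}
 Z_g=0\ \text{ and }\ f=0\quad\text{for }r^i\le\ell\:,\qquad\langle Z_g,e_i\rangle=g\quad\text{on }\Lambda\:.
 \label{onesided}
\end{equation}

For any diagonal density $f$ that vanishes for $r^i\le\ell$, and any interval $J=[x_1,x_2]$ of length at most $1$, we define the excursion integral
\begin{equation}
 I_{J,f}=\int_{x_1}^{x_2}f(r(x))\,dx\qquad\text{on the open set}\quad r^i(x_1)<\ell\:,\quad r^i(x_2)<\ell\:.
 \label{excursion}
\end{equation}
Its gradient equals $Z(r(x))$ on $J$, with $Z=\nabla f$, and vanishes on the rest of the circle. The gradient is smooth because $Z(r(x))$ vanishes near the end points. The value of $I_{J,f}$ does not change when the end points move within $\{r^i<\ell\}$. Let $\cF$ be the family of all hydrodynamic and all excursion integrals.

We begin with conservation. By (\ref{closed}), $\langle Z,d\nabla h\rangle=dK$ for a function $K$ on $B$. Thus $\dot f=K'$ along solutions, and $\oint f\,dx$ is conserved. For an excursion integral, $K$ is constant on $\{r^i\le\ell\}$. Let the end points follow the characteristics $\dot x=-\lambda^i$ of $H$. They do not cross, and they keep their values of $r^i$. Hence
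\begin{equation}
 \frac{d}{dt}I_{J,f}=\big[K+f\dot x\big]_{x_1}^{x_2}=0
\end{equation}
for the whole lifetime of the smooth solution.\footnote{The intervals can also be labeled without following the solution. Suppose $\ell$ is a regular value of $r^i$ and the components of $\{r^i>\ell\}$ have different heights, and order them by height. This condition is open, dense and preserved by the flow. Under it, the integral of $f$ over the $k$th component is a smooth single-valued constant of motion.}

Next comes involution. Take two excursion integrals, built from $(i,\ell,J,Z)$ and $(j,\tilde\ell,\tilde J,\tilde Z)$, and now write $\langle Z,d\tilde Z\rangle=dK$. Regarding the intervals as arcs of the circle, we have
\begin{equation}
 \{I_{J,f},I_{\tilde J,\tilde f}\}=\int_{J\cap\tilde J}\frac{d}{dx}K(r(x))\,dx\:.
 \label{involution}
\end{equation}
The form $dK$ vanishes on the set $\{r^i\le\ell\}\cup\{r^j\le\tilde\ell\}$. This set is connected, so $K$ is constant on it. All the end points of $J\cap\tilde J$ are mapped into it, and therefore the bracket is zero. The same argument applies when one or both integrals are taken over the whole circle. Thus $\cF$ is a commuting family of integrals of motion.

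We call $r^i(x)$ \emph{unimodal} if, over one period, it increases strictly from its minimum to its maximum and then decreases strictly. In the rest of this section we prove the following statements for every configuration $r(x)$.
\begin{itemize}
 \item[\textbf{A.}] The family $\cF$ is complete at $r$ if and only if no $r^i$ is constant on an interval. In that case, every element of $\cS^\perp$ is a uniform limit of elements of $\cS$.
 \item[\textbf{B.}] The hydrodynamic integrals alone are complete at $r$ if and only if every $r^i$ is unimodal.
 \item[\textbf{C.}] The space of separate reparametrizations of the $r^i$ has local coordinates in which all members of $\cF$ are affine functions and all their flows are uniform translations.
\end{itemize}
The condition in A holds on the open dense set of configurations whose critical points are nondegenerate. The condition in B fails on a set that is open and dense in the uniform topology.

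\subsection{Completeness}
\label{sec:complete}

The idea is to give each Riemann invariant its own copy of the $x$ axis. For a fixed configuration, put
\begin{equation}
 R(\xi)=\big(r^1(\xi_1),\dots,r^N(\xi_N)\big)\:,\qquad E_i=e_i\circ R\:,\qquad\xi\in\R^N\:.
\end{equation}
Then $\partial_jE_i=b_{ij}E_j$ for $j\ne i$, where $b_{ij}=\beta_{ij}(R)\,(r^j)'(\xi_j)$. These coefficients are smooth even at critical points, and they satisfy the condition in (\ref{linear}).

A Combescure field on $\R^N$ is a field whose $i$th derivative is a multiple of $E_i$ for each $i$. Equivalently, its scalar products with the $E_i$ solve (\ref{linear}). The identity (\ref{closed}) holds for such fields, and $Z\circ R$ is one whenever $Z$ is a Combescure field on $B$. By the Cauchy problem, \emph{every} smooth periodic $Y(x)$ extends to a unique Combescure field $\hat Y$ with
\begin{equation}
 \hat Y(x\one)=Y(x)\:,\qquad\hat Y(\xi+\one)=\hat Y(\xi)\:,\qquad\one=(1,\dots,1)\:.
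 \label{extension}
\end{equation}
The second equality follows from uniqueness.

Assume that no $r^i$ is constant on an interval, and let $Y\in\cS^\perp$. For $s<t\le s+1$ we write
\begin{equation}
 s\sim_it\qquad\text{if}\qquad r^i(s)=r^i(t)=\min_{[s,t]}r^i\:.
\end{equation}

\paragraph{Step 1.} We show that
\begin{equation}
 \hat Y\big|_{\xi_i=s}=\hat Y\big|_{\xi_i=t}\qquad\text{whenever}\quad s\sim_it\:,
 \label{descend}
\end{equation}
for all values of the other coordinates. Fix those coordinates, and let $y(\tau)$ be the restriction of $\hat Y$ to the resulting line, with $\tau=\xi_i$. Then $y'=\chi E_i$ for a scalar function $\chi$, and $R$ maps this line into a line $\Lambda\subset B$.

Put $m=r^i(s)$, and let $(s_1,t_1)$ be a component of $\{\tau\in[s,t]:r^i(\tau)>m\}$. For any level $\ell>m$, the interval $[s_1,t_1]$ and the field $Z_g$ of (\ref{onesided}) define an excursion integral. Since $Y\in\cS^\perp$,
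\begin{equation}
 0=\int_{s_1}^{t_1}\langle Z_g(r(x)),Y'(x)\rangle\,dx=\int_{s_1}^{t_1}g(r^i(\tau))\,\chi(\tau)\,d\tau\:.
 \label{deform}
\end{equation}
For the second equality, note that the form $\langle Z_g\circ R,d\hat Y\rangle$ is closed and vanishes on the hyperplanes $\xi_i=s_1$ and $\xi_i=t_1$. The path of integration can therefore be moved from the diagonal to our line.

Now take $g=\vartheta(r^i)\langle e_i,A\rangle|_\Lambda$, where $A$ is a constant vector and $\vartheta$ is a smooth cutoff vanishing for $r^i\le\ell$. Then (\ref{deform}) reads $\int_{s_1}^{t_1}\vartheta(r^i)\langle y',A\rangle d\tau=0$. Letting $\ell\downarrow m$, with $\vartheta$ tending boundedly to the indicator of $\{r^i>m\}$, we obtain $y(s_1)=y(t_1)$.

It remains to consider the closed set $C=\{\tau\in[s,t]:r^i(\tau)=m\}$, which may have positive measure. It contains no interval. Hence each non-isolated point of $C$ is a limit of components $(s_1,t_1)$ whose lengths tend to zero. The mean of $y'$ over each of them vanishes, so $y'=0$ at that point by continuity. The isolated points of $C$ are countable. Thus $\int_s^ty'd\tau=0$, which proves (\ref{descend}).

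\paragraph{Step 2.} Let $p_i$ be a point where $r^i$ attains its minimum, and let $p=(p_1,\dots,p_N)$. After subtracting a constant vector from $Y$, we may assume $\hat Y(p)=0$. Let $\gamma_i(\tau)$ be the value of $\langle\hat Y,E_i\rangle$ on the $i$th axis through $p$. These functions are the Goursat data of $\hat Y$, and we claim that
\begin{equation}
 \gamma_i(p_i)=0\:,\qquad\gamma_i(s)=\gamma_i(t)\ \text{ if }s\sim_it\:,\qquad\gamma_i(\tau+1)=\gamma_i(\tau)\:.
 \label{data}
\end{equation}
On the axis, $E_i$ depends on $\tau$ only through $r^i(\tau)$, so the second property follows from (\ref{descend}). For the third, translate a point of the axis by $\one$ and use (\ref{extension}). Since $p_j\sim_jp_j+1$, equation (\ref{descend}) then allows us to move each coordinate with $j\ne i$ back from $p_j+1$ to $p_j$.

\paragraph{Step 3.} On $[p_i,p_i+1]$, let $\mathcal A_i$ be the span of the smooth functions
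\begin{equation}
 1_J(\tau)\,g(r^i(\tau))\:.
 \label{generators}
\end{equation}
Here $J$ is a subinterval, $g$ vanishes for $r^i\le\ell$, and $r^i<\ell$ at the ends of $J$, for some level $\ell$. A product of two such functions is again of this form, with the intersection of the intervals and the larger level. So $\mathcal A_i$ is an algebra.

The common zeros of $\mathcal A_i$ are the points where $r^i$ attains its global minimum, and $\gamma_i$ vanishes there by (\ref{data}). Moreover, $\mathcal A_i$ separates $s<t$ unless $s\sim_it$. Indeed, if $s\not\sim_it$, there are $\tau\in[s,t]$ and $\ell$ with
\begin{equation}
 r^i(\tau)<\ell<\max\big(r^i(s),r^i(t)\big)\:,
\end{equation}
and either $J=[p_i,\tau]$ or $J=[\tau,p_i+1]$ gives a separating function. Hence $\gamma_i$ takes equal values at any two points that $\mathcal A_i$ does not separate. By the Stone--Weierstrass theorem, $\gamma_i$ is a uniform limit of elements of $\mathcal A_i$. By periodicity, this holds on the whole axis after periodic extension.

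For a function (\ref{generators}), let $\Lambda$ be the $i$th axis through $R(p)$ and consider
\begin{equation}
 1_{J+\Z}(\xi_i)\,Z_g(R(\xi))\:.
\end{equation}
This is a smooth Combescure field, because $Z_g\circ R$ vanishes near the hyperplanes where the indicator jumps. Its $i$th Goursat datum at $p$ is the periodic extension of (\ref{generators}). Its other data vanish, since $r^i(p_i)<\ell$. Its restriction to the diagonal is the gradient of an excursion integral.

The Goursat estimate now shows that $Y$ is a uniform limit of fields $Y_k\in\cS$. For any $\tilde Y\in\cS^\perp$ it follows that
\begin{equation}
 \omega(Y,\tilde Y)=\lim_{k\to\infty}\oint\langle Y_k,\tilde Y'\rangle\,dx=0\:,
\end{equation}
so $\cF$ is complete.

\paragraph{The converse.} Suppose that $r^i$ is constant on an open interval. On that interval, the gradient of any member of $\cF$ is either zero or of the form $Z(r(x))$. Its derivative $\sum_j\partial_jZ\,(r^j)'$ is orthogonal to $e_i$. Hence $\eta(x)e_i\in\cS^\perp$ for every smooth function $\eta$ supported in the interval. However,
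\begin{equation}
 \omega(\eta e_i,\tilde\eta e_i)=\pm\oint\eta\tilde\eta'\,dx
\end{equation}
does not vanish identically, so $\cF$ is incomplete. This finishes the proof of A.

\subsection{Hydrodynamic integrals}

If every $r^i$ is unimodal, each set $\{r^i>\ell\}$ is connected. It lies either inside or outside the interval $J$ of (\ref{excursion}). The gradient of $I_{J,f}$ is then either zero or the gradient of $\oint f\,dx$. Thus the hydrodynamic integrals give the same space $\cS$ as $\cF$ does, and they are complete by A. If some $r^i$ is constant on an interval, they are incomplete, again by A.

In the remaining case, some superlevel set of some $r^i$ is disconnected. We can then find points and levels with
\begin{equation}
 x_1<\tilde x_1<x_2<\tilde x_2<x_1+1\:,\qquad r^i(x_1),\,r^i(x_2)<\ell<\tilde\ell<r^i(\tilde x_1),\,r^i(\tilde x_2)\:.
\end{equation}
Let $I$ be the excursion integral over $[x_1,x_2]$ built from $Z_g$. The construction (\ref{onesided}) with $r^i$ reversed gives a Combescure field $\tilde Z=\nabla\tilde f$ that vanishes for $r^i\ge\tilde\ell$, but not identically on the part of $\Lambda$ between the two levels. Let $\tilde I$ be the integral of $\tilde f$ over the valley $[\tilde x_1,\tilde x_2]$. The argument after (\ref{involution}) shows that both $I$ and $\tilde I$ commute with every hydrodynamic integral.

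The potential $K$ of $\langle Z_g,d\tilde Z\rangle$ is constant on $\{r^i\le\ell\}$ and on $\{r^i\ge\tilde\ell\}$. Writing $\partial_i\tilde Z=\tilde\chi e_i$ on $\Lambda$, we get
\begin{equation}
 \{I,\tilde I\}=K(r(x_2))-K(r(\tilde x_1))=-\int_\ell^{\tilde\ell}g\,\tilde\chi\,dr^i\:.
\end{equation}
Since $\tilde\chi$ does not vanish identically on $(\ell,\tilde\ell)$, a suitable $g$ makes this bracket nonzero. So the hydrodynamic integrals are incomplete, and B is proved.

\subsection{Linearization of the flows}

Keep $R$ fixed, and consider the configurations $R(\sigma(x))$, where $\sigma$ is a smooth curve in $\R^N$ with
\begin{equation}
 \sigma_i'>0\:,\qquad\sigma(x+1)=\sigma(x)+\one\:.
\end{equation}
The original configuration corresponds to the diagonal. A flow (\ref{diagonal}) acts on these curves by $\dot\sigma_i=\lambda^i\sigma_i'$. If the critical points of the $r^i$ are nondegenerate, the Morse lemma shows that these curves give all the nearby configurations with the same critical values. The critical values are themselves constants of motion.

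We use Tsarev's hodograph equations \cite{T}, pulled back to $\R^N$:
\begin{equation}
 \partial_jw^i=(w^j-w^i)\,\partial_j\ln|L_i\circ R|\:,\qquad j\ne i\:.
 \label{hodograph}
\end{equation}
For $\psi_i=w^i\,L_i\circ R$, this is the system (\ref{linear}) with $b_{ij}=\beta_{ji}(R)(r^j)'(\xi_j)$. The speeds $\lambda^i\circ R$ of any hydrodynamic integral solve (\ref{hodograph}). For an excursion integral of $r^k$ they are multiplied by $1_{J+\Z}(\xi_k)$, and they still form a smooth solution. We denote these speeds by $\hat\lambda^i(\xi)$ in both cases.

By the Cauchy problem in the variables $\sigma_i^{-1}(\xi_i)$, each curve $\sigma$ determines a unique solution $w$ with
\begin{equation}
 w^i(\sigma(x))=x\:,\qquad i=1,\dots,N\:.
 \label{chart}
\end{equation}
It belongs to the affine space $\mathcal W$ of solutions with $w^i(\xi+\one)=w^i(\xi)+1$. On the curve, (\ref{hodograph}) and (\ref{chart}) give $\partial_jw^i=\delta_{ij}/\sigma_i'$. By the implicit function theorem, every nearby element of $\mathcal W$ comes from exactly one nearby curve. Hence $w$ is a local coordinate on the space of curves.

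Differentiating (\ref{chart}) along a flow gives $\dot w^i=-\hat\lambda^i$ on the curve. By uniqueness, this holds everywhere, so
\begin{equation}
 w^i(t)=w^i(0)-t\,\hat\lambda^i\:.
\end{equation}

To express the integrals, put $Q=q\circ R$. By (\ref{darboux}) and (\ref{hodograph}), the vector-valued form $\sum_iw^i\partial_iQ\,d\xi_i$ is closed. It is therefore $dX$ for a Combescure field $X$, and it is linear in $w$. On the curve we have $dX=x\,dq$. For an excursion integral over $J=\sigma_k^{-1}([s,t])$, integration by parts gives
\begin{equation}
 I_{J,f}=-\int_Jx\,df=-\int_{s\one}^{t\one}\langle Z\circ R,dX\rangle\:,
 \label{action1}
\end{equation}
where the path has been moved as in (\ref{deform}). For a hydrodynamic integral, we similarly obtain
\begin{equation}
 \oint f\,dx=f(R(\xi))-\int_\xi^{\xi+\one}\langle Z\circ R,dX\rangle
 \label{action2}
\end{equation}
with $\xi=\sigma(0)$. The right-hand side does not depend on $\xi$, because $dX(\xi+\one)-dX(\xi)=dQ$. We may thus set $\xi=0$. Both (\ref{action1}) and (\ref{action2}) are affine functions of $w$, which proves C.

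These formulas also describe the common level sets. A curve gives the same values of all the integrals as the diagonal does if and only if the difference of the two fields $X$, restricted to the diagonal, is periodic and lies in $\cS^\perp$. So a level set is locally an open subset of an affine space. Under the condition in A, every direction in this space is a uniform limit, in terms of $X$, of directions generated by $\cF$. This is the counterpart of the Liouville--Arnold theorem for (\ref{diagonal}). The straight lines may leave the chart in finite time, as happens when a wave breaks.

\section{Binomial integrable model}
\label{sec:binomial}

We return to (\ref{binomial}) with $c\ne0$, and shift the fields,
\begin{equation}
 U=\pi+\frac bc\:,\qquad V=\phi'+\frac ac\:,\qquad P=cUV-\frac{ab}{c}\:.
\end{equation}
The equations of motion become $\dot U=2c(PU)'$ and $\dot V=2c(PV)'$, which are of Keyfitz--Kranzer type \cite{KK}. Their two characteristic speeds differ by $4c^2UV$, so they are strictly hyperbolic exactly where $UV\ne0$. In each quadrant we set
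\begin{equation}
 (U,V)=\rho\,\nu(\theta)\:,\qquad\nu=(\epsilon_1e^\theta,\epsilon_2e^{-\theta})\:,\qquad\rho>0\:,\quad\theta\in\R\:,
\end{equation}
where $\epsilon_1,\epsilon_2$ are signs and $\epsilon=\epsilon_1\epsilon_2$. The metric is $2\epsilon(d\rho^2-\rho^2d\theta^2)$, so the whole quadrant is an orthogonal coordinate box.

For arbitrary smooth functions $F$ and $G$, consider
\begin{equation}
 f=F(\rho)+\rho\,G(\theta)\:,\qquad\nabla f=\frac\epsilon2\big[(F_\rho+G)\,\nu-G_\theta\,\nu_\theta\big]\:.
\end{equation}
Since $\nu_{\theta\theta}=\nu$, the derivatives of $\nabla f$ with respect to $\rho$ and $\theta$ are multiples of $\nu$ and $\nu_\theta$, respectively. These $f$ realize all Goursat data, so they are all the diagonal densities. The choice $F=P^2$, $G=0$ gives
\begin{equation}
 \dot\rho=(6cP+4ab)\,\rho'\:,\qquad\dot\theta=2cP\,\theta'\:.
\end{equation}

We first test the family $\{I_n\}$. Every gradient $\nabla I_n$ is pointwise a multiple of $\nu$, and $\langle\nu,\nu_\theta\rangle=0$. Hence $\cS^\perp$ contains the infinite-dimensional space $\mathcal T$ of periodic $Y$ with $Y'=\chi\nu_\theta$. Here $\chi(x)$ is subject only to the two conditions $\oint\chi\nu_\theta\,dx=0$.

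Suppose $Y\in\mathcal T$ is $\omega$-orthogonal to all of $\mathcal T$. Then $\langle Y-A,\nu_\theta\rangle=0$ for some constant vector $A$, so $Y=A+z(x)\nu$. The condition on $Y'$ forces $z$ to be constant. The kernel of $\omega$ on $\mathcal T$ therefore has dimension at most three, and $\omega$ has infinite rank on $\cS^\perp$. Thus the $I_n$ miss infinitely many degrees of freedom at every configuration with $UV\ne0$.

The family $\cF$ is now explicit. It is spanned by
\begin{equation}
 \int_JF(\rho)\,dx\:,\qquad\int_J\rho\,G(\theta)\,dx\:,\qquad\rho=\sqrt{|UV|}\:,\quad\theta=\frac12\ln\Big|\frac UV\Big|\:.
 \label{final}
\end{equation}
Either $J$ is the whole circle and $F$, $G$ are arbitrary, or $F$ (respectively $G$) vanishes below a level and $\rho$ (respectively $\theta$) is below that level at the ends of $J$. This family contains all the $I_n$. By A, it is complete at every configuration with $UV\ne0$ for which neither $UV$ nor $U/V$ is constant on an interval.

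The same holds with several scalar fields, a generalization proposed in \cite{M}. Take
\begin{equation}
 H=\oint P^2dx\:,\qquad P=\sum_{k=1}^M\big(c\pi_k\phi_k'+a_k\pi_k+b_k\phi_k'\big)\:,
\end{equation}
in the region where all the shifted fields $U_k$, $V_k$ are positive. Put $U_k=\rho_ke^{\theta_k}$ and $V_k=\rho_ke^{-\theta_k}$, and use spherical coordinates with radius $\rho$ for $(\rho_1,\dots,\rho_M)$. The metric $2\sum_k(d\rho_k^2-\rho_k^2d\theta_k^2)$ is diagonal in these coordinates, and the region is a box. We have $P=c\rho^2+\text{const}$ and $(U,V)=\rho\nu$, where $\nu$ depends only on the angular coordinates and the $\theta_k$. Any density $F(\rho)$ has gradient $\frac12F_\rho\,\nu$, which is a Combescure field. So A, B and C apply with $N=2M$, although $2M-1$ of the speeds coincide.

Finally, let $H=\oint h(u,v)\,dx$ be arbitrary, with $u=\pi$ and $v=\phi'$. Where $h_{uu}h_{vv}>0$, the characteristic directions are given by $h_{uu}du^2=h_{vv}dv^2$. They are distinct and orthogonal. Their integral curves form an orthogonal coordinate system near every point, and our results hold in each coordinate rectangle.

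For the Motzkin model (\ref{motzkin}) with $u,v>0$, the coordinates are $\sqrt u\pm\sqrt v$. This covers all configurations with $\min_x(\sqrt u+\sqrt v)>\max_x|\sqrt u-\sqrt v|$. For $h=u^kv^l$ with $k,l\ge2$, the coordinates are $\sqrt{k(k-1)}\ln u\pm\sqrt{l(l-1)}\ln v$, and the whole quadrant $u,v>0$ is a box. This includes the Pell model of \cite{AM}. All these models are therefore completely Liouville integrable for generic periodic data in the stated regions.

\section{Conclusion}

Integrating one-sided conserved densities over the separate excursions of the Riemann invariants produces a commuting family for every periodic diagonal Hamiltonian system of hydrodynamic type. We have determined exactly where this family is complete, and exactly where the hydrodynamic integrals already suffice. For the binomial model, the polynomial integrals $I_n$ must be enlarged to (\ref{final}). The result does not depend on a special sequence of polynomials, so it will also apply to any hyperbolic model $\oint h(\pi,\phi')\,dx$ built from Dyck or Riordan paths.

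Our statements concern smooth solutions with values in a box of Riemann invariants. They do not cover the evolution after a shock forms, or binomial configurations that meet the degenerate set $UV=0$. It would be interesting to find a complete family for such configurations.

Two further problems are the extension to nonlocal Poisson brackets, and the relation between the excursion integrals and the small-dispersion limit of the action variables of the Kaup--Newell and Levi systems.

\appendix

\section{The linear problem}
\label{app}

We treat the Goursat and Cauchy problems for (\ref{linear}) together, and denote the data by $\gamma_i$. For a point $\xi$, let $\xi^{(i)}$ be the point with the same $i$th coordinate on the line where $\psi_i$ is prescribed. We also introduce a weight $\delta$:
\begin{align}
 \text{Goursat:}\quad&\xi^{(i)}=(p_1,\dots,\xi_i,\dots,p_N)\:,&&\delta(\xi)=\textstyle\sum_j|\xi_j-p_j|\:,\\
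 \text{Cauchy:}\quad&\xi^{(i)}=\xi_i\one\:,&&\delta(\xi)=\textstyle\max_j\xi_j-\min_j\xi_j\:.
\end{align}
Put $\zeta_\tau=\xi^{(i)}+\tau(\xi-\xi^{(i)})$. Any solution satisfies
\begin{equation}
 \psi_i(\xi)=\gamma_i(\xi_i)+\int_0^1\sum_{j\ne i}(b_{ij}\psi_j)(\zeta_\tau)\,\big(\xi_j-\xi^{(i)}_j\big)\,d\tau\:,
 \label{volterra}
\end{equation}
which we abbreviate as $\psi=\gamma+T\psi$. We work on a compact sub-box containing $p$ in the Goursat case, and on a cube centered at the origin in the Cauchy case. The segments $\zeta_\tau$ stay in this set.

Along each segment, $\delta$ is affine in $\tau$, and its total increase $\Delta$ is at least $\max_j|\xi_j-\xi_j^{(i)}|$. Hence
\begin{equation}
 \int_0^1e^{\mu\delta(\zeta_\tau)}\Delta\,d\tau\le\mu^{-1}e^{\mu\delta(\xi)}\qquad(\mu>0)\:.
 \label{weight}
\end{equation}
Let $\|\psi\|_k$ be the supremum of $e^{-\mu\delta}$ times the size of the derivatives of order $k$. Differentiating under the integral in (\ref{volterra}) and using (\ref{weight}), we find
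\begin{equation}
 \|T\psi\|_k\le\frac{C_k}{\mu}\|\psi\|_k+C_k\sum_{l<k}\|\psi\|_l\:,
\end{equation}
with $C_k$ independent of $\mu$. For large $\mu$ and small $\varepsilon$, the operator $T$ is thus a contraction in the norm $\sum_{l\le k}\varepsilon^l\|\psi\|_l$. This gives a unique smooth solution of (\ref{volterra}), the supremum estimate, and continuous dependence on the data and coefficients. Treating parameters as additional variables gives smooth dependence on them.

The solution takes the prescribed values, so it remains to show that $D_{ij}=\partial_j\psi_i-b_{ij}\psi_j$ vanishes for $j\ne i$. On a hyperplane $\xi_i=\text{const}$, put $\alpha_i=\sum_{j\ne i}b_{ij}\psi_j\,d\xi_j$. The condition on $b_{ij}$ in (\ref{linear}) gives
\begin{equation}
 d\alpha_i=\sum\big(b_{ik}b_{kj}\psi_j+b_{ij}b_{jk}\psi_k+b_{ij}D_{jk}\big)\,d\xi_k\wedge d\xi_j=\sum b_{ij}D_{jk}\,d\xi_k\wedge d\xi_j\:.
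\end{equation}
The sums run over distinct $j,k\ne i$, and the first two terms drop out because their sum is symmetric in $j$ and $k$.

Equation (\ref{volterra}) says that $\psi_i-\gamma_i=\mathcal K\alpha_i$, where $\mathcal K$ is the radial homotopy operator of the Poincar\'e lemma with center $\xi^{(i)}$. Since $d\mathcal K\alpha_i+\mathcal K\,d\alpha_i=\alpha_i$, we obtain
\begin{equation}
 \sum_{j\ne i}D_{ij}\,d\xi_j=-\mathcal K\,d\alpha_i\:,\qquad|D_{ij}(\xi)|\le C\int_0^1|D(\zeta_\tau)|\,\Delta\,d\tau\:.
\end{equation}
By (\ref{weight}), $\|D\|_0\le(C'/\mu)\|D\|_0$ with $C'$ independent of $\mu$. Taking $\mu$ large gives $D=0$.

\end{document}
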